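\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\Prob}{\mathbb{P}}
\newcommand*{\FF}{\mathcal{F}}
\newcommand*{\PP}{\mathcal{P}}
\newcommand*{\YY}{\mathcal{Y}}
\newcommand*{\rd}{\mathrm{d}}
\newcommand*{\ppara}[1]{\noindent\textbf{\textsf{#1}}\,\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Consistency and inconsistency of Bayesian inverse problems with heavy-tailed stable priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

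\begin{abstract}
\ppara{Abstract:}
Sullivan (\textit{Inverse Probl.\ Imaging} 11:857--874, 2017) showed that Bayesian inverse problems with stable series priors are well-posed. This article asks whether their posteriors find the truth as the noise vanishes. The forward map is nonlinear, the unknown is confined to an interval by a link function, and the prior does not depend on the noise level. The answer depends on the basis. With piecewise polynomial wavelets, the posterior is consistent under a conditional stability estimate, which is verified for Darcy flow. For X-ray tomography and the Schr\"odinger equation it attains the minimax rate in a suitable $L^{p}$ loss, up to logarithms, adaptively over classes that contain images with edges. With the same coefficients in the trigonometric basis, the posterior for these last two problems is inconsistent at every smooth periodic truth: it concentrates on rapidly oscillating, almost two-valued images.

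\smallskip
\ppara{Keywords:} Bayesian inverse problems, heavy-tailed prior, stable distribution, posterior consistency, minimax rate, X-ray tomography

\smallskip
\ppara{2020 Mathematics Subject Classification:} 62G20 (35R30, 60E07, 62F15, 65J22)
\end{abstract}

\section{Introduction}

In the function space approach to Bayesian inverse problems (Stuart, 2010), priors with heavy tails have been proposed for unknowns that contain edges or inclusions (Markkanen et al., 2019; Suuronen et al., 2022). Sullivan (2017) constructed such priors as random series with stable coefficients, and proved that the posterior depends Lipschitz continuously on the data; see also Hosseini (2017) and Sprungk (2020). These results hold the noise level fixed. They leave open whether the posterior approaches the function that generated the data when the noise is reduced.

For nonlinear forward maps, that question has been answered for Gaussian priors by Giordano and Nickl (2020) and Monard et al.\ (2021), and for Laplace priors by Agapiou and Wang (2024); see Nickl (2023). In these works the prior is shrunk as the noise decreases, so that the complement of a ball of smooth functions has exponentially small mass. The posterior is then confined to that ball, where a stability estimate applies. A stable prior gives the complement of a ball polynomially small mass, and this argument is unavailable. Agapiou and Castillo (2024) discovered that heavy-tailed series priors adapt to unknown smoothness, in direct problems, in diagonal linear inverse problems, and for tempered posteriors; see also Agapiou et al.\ (2026). That work does not cover the ordinary posterior in nonlinear inverse problems.

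A prototypical case is X-ray tomography on the unit square, with attenuation $f$ between $0$ and $1$ and white noise of size $n^{-1/2}$. Take the prior
\[
f = \frac{1}{1 + e^{-u}}, \qquad u = \sum_{k \in \N} k^{-5/4} \xi_{k} \psi_{k}, \qquad \xi_{k} \text{ independent and standard Cauchy.}
\]
Suppose first that $(\psi_{k})$ is the Haar basis. Then the posterior and its mean recover every image of bounded variation, with values bounded away from $0$ and $1$, at the rate $n^{-1/5} (\log n)^{2}$ in $L^{4/3}$. No method improves the exponent $1/5$. Now let $(\psi_{k})$ be the trigonometric basis, and let the truth be the uniform grey image $f_{0} \equiv \frac{1}{2}$. Then posterior draws are nearly black or nearly white at almost all points, and their $L^{2}$ distance from $f_{0}$ tends to $\frac{1}{2}$. Both posteriors are well-posed.

The reason is that a heavy-tailed prior charges very little for one enormous coefficient. In the trigonometric basis, one such coefficient saturates the link function across the whole domain. The data then cease to constrain the remaining coefficients, and the posterior rewards this freedom. A fine-scale wavelet can saturate the link only on a small cube.

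After the background in Section \ref{sec:background}, the article develops the two sides of this example.

Sections \ref{sec:approx} and \ref{sec:consistency} treat wavelet priors. The missing bound on a norm is replaced by a bound on the number of cubes on which a posterior draw is nearly a polynomial. This gives consistency for a general class of forward maps (Theorem \ref{thm:general}) and adaptive minimax rates, up to logarithms, for maps that smooth by a fixed order (Theorem \ref{thm:minimax}). The natural loss is an $L^{p}$ quasi-norm determined by that order. Passing from prediction error to reconstruction error through an inverse inequality follows the strategy of Knapik and Salomond (2018).

Section \ref{sec:inconsistency} treats trigonometric priors, and proves inconsistency for every forward map that smooths by a fixed order and every smooth periodic truth (Theorem \ref{thm:inconsistent}). Inconsistent posteriors are known from Diaconis and Freedman (1986), and Barron et al.\ (1999) built a prior on oscillating densities that is weakly but not strongly consistent. Here the oscillation is produced by an ordinary series prior.

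\section{Background and notation}
\label{sec:background}

\subsection{General notation}

Let $D = (0,1)^{d}$ and let $\FF$ be the set of measurable $f \colon D \to [0,1]$. Write $\| \cdot \|_{p}$ for the (quasi-)norm of $L^{p}(D)$, $| \cdot |_{\mathrm{BV}}$ for the total variation on $D$, and $\| g \|_{-\kappa}$ for the $H^{-\kappa}(\R^{d})$ norm of the extension of $g$ by zero. A cube $Q$ has side $h_{Q}$ and volume $|Q|$. The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $n$.

Fix $r \in \N$ and let $\PP$ be the space of polynomials of degree less than $r$ in each variable. Suppose that $0 < \kappa \leq r$, $1 \leq \sigma \leq 2$, and $\lambda := \kappa - d(1/\sigma - 1/2) > 0$. If $g$ is orthogonal to $\PP$ on each cube of a finite partition of $D$ into cubes, then
\begin{equation}
\label{eq:BH}
\| g \|_{-\kappa}^{2} \leq C \sum_{Q} h_{Q}^{2 \lambda} \| g \|_{L^{\sigma}(Q)}^{2} .
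\end{equation}
Indeed, the Bramble--Hilbert lemma (Dupont and Scott, 1980) and the Sobolev embedding give $\inf_{P \in \PP} \| \varphi - P \|_{L^{\sigma'}(Q)} \leq C h_{Q}^{\lambda} | \varphi |_{H^{\kappa}(Q)}$, where $\sigma'$ is the conjugate exponent. Since $\sum_{Q} | \varphi |_{H^{\kappa}(Q)}^{2} \leq C \| \varphi \|_{H^{\kappa}(\R^{d})}^{2}$, \eqref{eq:BH} follows by duality.

\subsection{Bayesian inverse problems}

The unknown is written $f = \Lambda u := \Lambda \circ u$. The \textbf{link function} $\Lambda \colon \R \to (0,1)$ is a $C^{1}$ bijection with bounded, strictly positive derivative, and $\Lambda(-t) + 1 - \Lambda(t) \leq C / t$ for $t > 0$. The logistic function is an example. For each $R$ there is $c_{R} > 0$ such that
\begin{equation}
\label{eq:monotone}
(\Lambda(x) - \Lambda(y)) (x - y) \geq c_{R} \frac{(x - y)^{2}}{1 + |x - y|} \qquad \text{for } x \in \R, \ |y| \leq R .
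\end{equation}

Let $G \colon \FF \to \YY$ be a forward map into a separable Hilbert space with norm $\| \cdot \|$. The data are
\[
Y = G(f_{0}) + n^{-1/2} W ,
\]
where $W$ is white noise on $\YY$ and $f_{0} = \Lambda u_{0}$ is the truth. Given a prior $\mu_{0}$ for $u$, the posterior is
\[
\frac{\rd \mu^{Y}}{\rd \mu_{0}}(u) \propto \exp \bigl( n \langle G(\Lambda u), Y \rangle - \tfrac{n}{2} \| G(\Lambda u) \|^{2} \bigr) ,
\]
and $\E_{0}$ denotes expectation over $Y$.

\begin{assumption}
Each result uses some of the following conditions, in which $0 < \theta \leq 1$, $A \geq 0$, and $\kappa > 0$.
\begin{itemize}
\item[(A0)] $\| G(f) - G(g) \| \leq C \| f - g \|_{2}^{\theta}$ for all $f, g \in \FF$.
\item[(A1)] $\| f - f_{0} \|_{2} \leq C M^{A} \| G(f) - G(f_{0}) \|^{\theta}$ for all $M \geq 1$ and $f \in \FF$ with $|f|_{\mathrm{BV}} \leq M$.
\item[(A2)] $c \| f - g \|_{-\kappa} \leq \| G(f) - G(g) \| \leq C \| f - g \|_{-\kappa}$ for all $f, g \in \FF$.
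\end{itemize}
\end{assumption}

Note that (A2) implies (A0) with $\theta = 1$.

\begin{example}[X-ray tomography]
\label{eg:xray}
Let $d = 2$ and let $\mathcal{R}$ be the Radon transform. For functions supported in $\overline{D}$, $\| \mathcal{R} g \|_{L^{2}(S^{1} \times \R)}$ is equivalent to $\| g \|_{-1/2}$ (Natterer, 1986, Theorem II.5.1). The polychromatic Beer--Lambert law is $G(f) = 1 - \int e^{- t \mathcal{R} f} \, \rd \varpi(t)$, where the probability measure $\varpi$ has compact support in $(0, \infty)$. This is a bi-Lipschitz function of $\mathcal{R} f \in [0, \sqrt{2}]$, so (A2) holds with $\kappa = \frac{1}{2}$.
\end{example}

\begin{example}[Schr\"odinger equation]
\label{eg:schroedinger}
Let $O \supset \overline{D}$ be a smooth bounded domain, extend $f$ by zero, and let $G(f) = z_{f} \in L^{2}(O)$ solve $- \Delta z + f z = 0$ with $z = 1$ on $\partial O$. Uniformly over $\FF$, $z_{f}$ is bounded away from zero and bounded in $W^{2,t}(O)$ for each $t < \infty$. Hence multiplication by $z_{f}$ and by $1/z_{f}$ is bounded on $H^{2}(O)$. Also, $- \Delta + f$ is an isomorphism from $H^{2} \cap H_{0}^{1}$ onto $L^{2}$, with uniform bounds. Since $(- \Delta + f)(z_{f} - z_{g}) = (g - f) z_{g}$, duality gives (A2) with $\kappa = 2$.
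\end{example}

The next lemma is the usual testing argument (Ghosal and van der Vaart, 2007). The use of part (a) to prove negative results follows Castillo (2008).

\begin{lemma}
\label{lem:testing}
Put $g(u) = G(\Lambda u) - G(f_{0})$, and suppose that $\mu_{0}(\| g \| \leq \delta) \geq e^{- n \delta^{2}}$.
\begin{itemize}
\item[(a)] If $\mu_{0}(E) \leq e^{-3 n \delta^{2}}$, then $\E_{0} \mu^{Y}(E) \leq 2 e^{- n \delta^{2} / 8}$.
\item[(b)] If $\bar{\delta} \geq \delta$ and $g(E)$ is covered by at most $e^{n \bar{\delta}^{2}}$ balls of radius $\bar{\delta}$, then $\E_{0} \mu^{Y}(E \cap \{ \| g \| > 8 \bar{\delta} \}) \leq 3 e^{- n \delta^{2} / 8}$.
\end{itemize}
\end{lemma}

\begin{proof}
The posterior density is proportional to $L(u) = \exp( \sqrt{n} \langle g(u), W \rangle - n \| g(u) \|^{2} / 2)$, and $\E_{0} L(u) = 1$. Jensen's inequality on $\{ \| g \| \leq \delta \}$ gives $\int L \, \rd \mu_{0} \geq \exp( \sqrt{n} \langle \bar{g}, W \rangle - 3 n \delta^{2} / 2)$ for a fixed $\bar{g}$ with $\| \bar{g} \| \leq \delta$. So $\int L \, \rd \mu_{0} \geq e^{-2 n \delta^{2}}$ outside an event of probability at most $e^{- n \delta^{2} / 8}$, and (a) follows.

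For (b), keep only the balls that meet $\{ \| g \| > 8 \bar{\delta} \}$. Their centres $g_{i}$ have norm greater than $7 \bar{\delta}$. Let $e_{i} = g_{i} / \| g_{i} \|$, and let $\Omega$ be the event that $\langle e_{i}, W \rangle \leq 3 \sqrt{n} \bar{\delta}$ for all $i$. Its complement has probability at most $e^{-7 n \bar{\delta}^{2} / 2}$. If $g(u)$ lies in the $i$th ball, then $\langle g(u), e_{i} \rangle \geq 6 \bar{\delta}$, so $\E_{0}[L(u) \mathbf{1}_{\Omega}] \leq e^{-9 n \bar{\delta}^{2} / 2}$. Integrate over $u$ and use the bound on $\int L \, \rd \mu_{0}$.
\end{proof}

\subsection{Stable series priors}

Let $0 < \alpha < 2$, and let $\xi_{1}, \xi_{2}, \dots$ be independent copies of a random variable $\xi$ whose density lies between two positive multiples of $(1 + |x|)^{-1 - \alpha}$. Every $\alpha$-stable law with skewness in $(-1, 1)$ has this property (Nolan, 2020). Fix $b$ such that $\rho := b + \frac{1}{2} > 1 / \alpha$. Given an orthonormal basis $(\psi_{k})$ of $L^{2}(D)$, the prior $\mu_{0}$ is the law of
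\begin{equation}
\label{eq:prior}
u = \sum_{k \in \N} u_{k} \psi_{k}, \qquad u_{k} = k^{- \rho} \xi_{k} .
\end{equation}
Since $\E \min(1, t^{2} \xi^{2}) \leq C t^{\alpha}$ and $\rho \alpha > 1$,
\begin{equation}
\label{eq:tail}
\sum_{k > N} \E \min(1, N^{2 \rho} u_{k}^{2}) \leq C \sum_{k > N} (N / k)^{\rho \alpha} \leq C N \qquad \text{for } N \in \N .
\end{equation}
In particular, \eqref{eq:prior} converges in $L^{2}(D)$ almost surely.

\begin{definition}
Let $V_{j}$ be the space of functions that belong to $\PP$ on each dyadic cube of level $j$ (side $2^{-j}$), and let $\pi_{j}$ be the orthogonal projection onto $V_{j}$. List an orthonormal basis of $V_{0}$. Then, level by level, list for each cube $Q$ of level $j$ an orthonormal basis of the functions in $V_{j+1}$ that are supported in $Q$ and orthogonal to $\PP$. This is a multiwavelet basis in the sense of Alpert (1993); the Haar basis is the case $r = 1$. With this basis, $\mu_{0}$ is the \textbf{wavelet prior}.

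The \textbf{trigonometric prior} uses instead the functions $1$, $\sqrt{2} \cos(2 \pi z \cdot x)$, and $\sqrt{2} \sin(2 \pi z \cdot x)$, with one $z$ from each pair $\pm z$ in $\mathbb{Z}^{d} \setminus \{ 0 \}$, listed in order of non-decreasing $|z|$.
\end{definition}

\begin{lemma}[Prior mass near sparse functions]
\label{lem:mass}
Let $N \in \N$ and $T \geq \max(N, 2)$. Suppose that $v = \sum_{k} v_{k} \psi_{k}$ has at most $N$ non-zero coefficients, all with $k \leq T$ and $|v_{k}| \leq T$. Then, for either prior,
\[
\mu_{0} \bigl( \| u - v \|_{2} \leq C N^{-b} \bigr) \geq T^{- C N} .
\]
\end{lemma}

\begin{proof}
Let $\tau = N^{- \rho}$ and $I = \{ k : k \leq N \text{ or } v_{k} \neq 0 \}$. For each of the at most $2N$ indices $k \in I$, the lower bound on the density of $\xi$ gives $\Prob[|u_{k} - v_{k}| \leq \tau] \geq T^{-C}$. For $k \notin I$, $\Prob[|u_{k}| \leq \tau] \geq \max(c, 1 - C (N/k)^{\rho \alpha})$, and the product of these probabilities is at least $e^{- C N}$. Conditionally on all these events, $\| u - v \|_{2}^{2}$ has mean at most $C N \tau^{2} = C N^{-2b}$, by \eqref{eq:tail}. Now apply Markov's inequality.
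\end{proof}

\section{Piecewise polynomial structure of stable wavelet priors}
\label{sec:approx}

Call $v$ an \textbf{$m$-piece function} if it belongs to $\PP$ on each cube of a partition of $D$ into at most $m$ dyadic cubes. Such a function has at most $r^{d} m$ non-zero wavelet coefficients. Conversely, a combination of $N$ wavelets of level at most $J$ is a $C N (J + 1)$-piece function. Let
\[
\Sigma_{m} = \{ \Lambda v : v \text{ is an $m$-piece function} \} .
\]
No bound is imposed on the size of $v$. This is what allows the exceptional probability below to be exponentially small, despite the heavy tails.

\begin{lemma}
\label{lem:sieve}
Let $\mu_{0}$ be the wavelet prior.
\begin{itemize}
\item[(a)] For $N \geq 2$, with $\mu_{0}$-probability at least $1 - e^{-N}$, $\Lambda u$ lies within $L^{2}$ distance $C N^{-b}$ of $\Sigma_{m}$, where $m \leq C N \log N$.
\item[(b)] For $0 < t \leq \frac{1}{2}$, $\Sigma_{m}$ is covered by $t^{- C m}$ balls of radius $t$ in $L^{2}$, with centres in $\FF$.
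\item[(c)] Every $f \in \Sigma_{m}$ has $|f|_{\mathrm{BV}} \leq C m^{1/d}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\tau = N^{- \rho}$. The sum $X = \sum_{k} \min(1, u_{k}^{2} / \tau^{2})$ has independent terms in $[0,1]$, and $\E X \leq C N$ by \eqref{eq:tail}. Hence $\E e^{X} \leq e^{(e - 1) \E X}$, and $\Prob[X > C_{1} N] \leq e^{-N}$ for a suitable $C_{1}$. Suppose that $X \leq C_{1} N$. Then at most $C_{1} N$ coefficients exceed $\tau$ in modulus, and the others contribute at most $C N^{-b}$ to $u$ in $L^{2}$. Among the large terms, discard those whose cubes have volume at most $N^{-1 - 2b}$. Their supports have total volume at most $C_{1} N^{-2b}$. Let $v$ be the sum of the remaining large terms, which have level at most $C \log N$. As $\Lambda$ is both Lipschitz and bounded, $\| \Lambda u - \Lambda v \|_{2} \leq C N^{-b}$.

(b) A partition into at most $m$ dyadic cubes is described by a tree with fewer than $2m$ nodes, so there are at most $4^{m}$ of them. A monotone function composed with a finite-dimensional vector space gives a VC-subgraph class. Therefore $\{ \Lambda P : P \in \PP \}$ is covered by $t^{-C}$ balls of radius $t$ in $L^{2}(Q, \rd x / |Q|)$, with $C$ independent of $Q$ (van der Vaart and Wellner, 1996, Lemmas 2.6.15 and 2.6.18 and Theorem 2.6.7). Take products of these coverings.

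(c) On a line parallel to an axis, $\Lambda P$ has at most $r$ intervals of monotonicity, and so has variation at most $r$. Jumps between cubes have size at most $1$. Thus $|f|_{\mathrm{BV}} \leq C \sum_{Q} h_{Q}^{d - 1}$, and H\"older's inequality applies because $\sum_{Q} h_{Q}^{d} = 1$.
\end{proof}

For the rest of this section, let $0 < \kappa \leq r$ and define $p \in (0, 2)$ by
\begin{equation}
\label{eq:p}
\frac{1}{p} = \frac{1}{2} + \frac{\kappa}{d} .
\end{equation}
The next estimate is a nonlinear form of the Bernstein inequalities of adaptive approximation (DeVore, 1998). Its proof uses bubble functions, as in Verf\"urth (1994). The constant depends neither on the size of $v$ nor on the size of the smallest cube.

\begin{proposition}[Inverse inequality]
\label{prop:inverse}
If $v$ and $v_{0}$ are $m$-piece functions and $\| v_{0} \|_{\infty} \leq R$, then
\[
\| \Lambda v - \Lambda v_{0} \|_{p} \leq C_{R} \, m^{\kappa / d} \| \Lambda v - \Lambda v_{0} \|_{- \kappa} .
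\]
\end{proposition}

\begin{proof}
The common refinement of the two partitions has at most $2m$ cubes. Put $w = v - v_{0}$, $w_{Q} = \| w \|_{L^{\infty}(Q)}$, and $a_{Q} = w_{Q} / (1 + w_{Q})$, and ignore cubes with $w_{Q} = 0$. Then $| \Lambda v - \Lambda v_{0} | \leq C a_{Q}$ on $Q$.

Fix a non-zero, non-negative $\chi \in C_{c}^{\infty}(D)$, let $\chi_{Q}$ be its rescaling to $Q$, and set $\varphi_{Q} = \chi_{Q} w / w_{Q}$. By \eqref{eq:monotone} and the equivalence of norms on $\PP$,
\[
\int_{Q} (\Lambda v - \Lambda v_{0}) \varphi_{Q} \geq \frac{c_{R}}{w_{Q} (1 + w_{Q})} \int_{Q} \chi_{Q} w^{2} \geq c |Q| a_{Q} .
\]
The $\varphi_{Q}$ have disjoint supports, so $\| \sum_{Q} t_{Q} \varphi_{Q} \|_{H^{l}(\R^{d})}^{2} \leq C \sum_{Q} t_{Q}^{2} |Q| h_{Q}^{-2l}$ for each integer $l \geq 0$. By interpolation, the same holds for $l = \kappa$. Choose $t_{Q} = h_{Q}^{2 \kappa} a_{Q}$ and put $X = \sum_{Q} |Q| h_{Q}^{2 \kappa} a_{Q}^{2}$. The last two inequalities give $X \leq C \| \Lambda v - \Lambda v_{0} \|_{- \kappa} X^{1/2}$. Finally, $|Q| h_{Q}^{2 \kappa} = |Q|^{2/p}$ by \eqref{eq:p}, and so
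\[
\| \Lambda v - \Lambda v_{0} \|_{p}^{p} \leq C \sum_{Q} \bigl( |Q|^{2/p} a_{Q}^{2} \bigr)^{p/2} \leq C (2m)^{1 - p/2} X^{p/2} . \qedhere
\]
\end{proof}

For $s > 0$, $1 \leq q \leq 2$, and $B > 0$, let $\mathcal{B}(s, q, B)$ be the set of $u_{0}$ such that
\[
\| u_{0} \|_{\infty} \leq B \qquad \text{and} \qquad \| u_{0} - \pi_{j} u_{0} \|_{q} \leq B 2^{- j s} \quad \text{for all } j \geq 0 .
\]
For large $B$, this class contains any given bounded subset of $B^{s}_{q, \infty} \cap L^{\infty}$ when $s < r$, and of $\mathrm{BV} \cap L^{\infty}$ when $s = q = 1$.

Approximating $u_{0}$ directly is not enough for rough truths, because the link turns an oscillating error in $u$ into an error in $f$ with non-zero local mean. The following construction therefore matches the local moments of $f_{0}$, in the manner of the information projections of Barron and Sheu (1991). The partition is chosen as in Birman and Solomyak (1967).

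\begin{proposition}[Approximation through the link]
\label{prop:direct}
Let $s > d(1/q - 1/p)$, $u_{0} \in \mathcal{B}(s, q, B)$, and $J \in \N$. There is a $C 2^{Jd}$-piece function $v_{0}$, on cubes of level at most $C J$, such that
\[
\| v_{0} \|_{\infty} \leq C, \qquad \| \Lambda v_{0} - f_{0} \|_{- \kappa} \leq C 2^{- J (s + \kappa)}, \qquad \| \Lambda v_{0} - f_{0} \|_{p} \leq C 2^{- J s} .
\]
The constants are uniform over the class.
\end{proposition}

\begin{proof}
Choose $\sigma \in [q, 2]$ with $\sigma > p$ and $s > d(1/q - 1/\sigma)$. Let $\lambda = d(1/p - 1/\sigma)$, which is the exponent in \eqref{eq:BH}. For a cube $Q$ of level $j$, put $e(Q) = h_{Q}^{\lambda} \| u_{0} - \pi_{j} u_{0} \|_{L^{\sigma}(Q)}$. Norm equivalence on $\PP$ gives
\[
\| u_{0} - \pi_{j} u_{0} \|_{L^{\sigma}(Q)} \leq C \sum_{l \geq j} 2^{l d (1/q - 1/\sigma)} \| (\pi_{l+1} - \pi_{l}) u_{0} \|_{L^{q}(Q)} .
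\]
By Minkowski's inequality, the sum of $e(Q)^{q}$ over the cubes of level $j$ is at most $C 2^{- j q a}$, where $a = s - d(1/q - 1/p) > 0$. Let $\tau = 2^{- J (s + d/p)}$. The number of cubes of level $j$ with $e(Q) > \tau$ is then at most
\[
\min \bigl( 2^{jd}, \, C 2^{Jd} 2^{-(j - J) q a} \bigr) .
\]
Starting from $D$, subdivide every cube with $e(Q) > \tau$. This ends in a partition into at most $C 2^{Jd}$ cubes, of level at most $C J$, all with $e(Q) \leq \tau$.

Fix a cube $Q$ of the partition, of level $j$. Let $\Psi$ be a primitive of $\Lambda$, and let $P_{Q}$ minimise $\int_{Q} (\Psi(P) - f_{0} P)$ over $P \in \PP$. Since $f_{0}$ is bounded away from $0$ and $1$, we have $\Psi(t) - f_{0} t \geq c |t| - C$. So a minimiser exists, and comparison with $P = 0$ shows that $\| P_{Q} \|_{L^{\infty}(Q)} \leq C$. By the Euler--Lagrange equation, $\Lambda P_{Q} - f_{0}$ is orthogonal to $\PP$ on $Q$. The polynomial $P' = (\pi_{j} u_{0})|_{Q}$ is also bounded by $C$ on $Q$. Hence, by \eqref{eq:monotone},
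\[
c \int_{Q} (P_{Q} - P')^{2} \leq \int_{Q} (\Lambda P_{Q} - \Lambda P')(P_{Q} - P') = \int_{Q} (\Lambda u_{0} - \Lambda P')(P_{Q} - P') .
\]
It follows that $\| P_{Q} - P' \|_{L^{\infty}(Q)} \leq C |Q|^{-1} \| u_{0} - P' \|_{L^{1}(Q)}$, and therefore
\[
h_{Q}^{\lambda} \| \Lambda P_{Q} - f_{0} \|_{L^{\sigma}(Q)} \leq C e(Q) \leq C \tau .
\]
Let $v_{0} = P_{Q}$ on each $Q$. Inequality \eqref{eq:BH} gives $\| \Lambda v_{0} - f_{0} \|_{- \kappa} \leq C \tau 2^{Jd/2}$. H\"older's inequality on each cube gives $\| \Lambda v_{0} - f_{0} \|_{p} \leq C \tau 2^{Jd/p}$. These are the asserted bounds.
\end{proof}

\section{Consistency of Bayesian inverse problems with stable wavelet priors}
\label{sec:consistency}

Throughout this section $\mu_{0}$ is the wavelet prior. The first step is to show that the posterior inherits its piecewise polynomial structure.

\begin{proposition}
\label{prop:posterior}
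Assume \textup{(A0)}, and let $N = N_{n} \in \N$ satisfy $n^{1/(1 + 2 b \theta)} \leq N \leq C n$. Suppose that some $v$ has at most $N$ non-zero coefficients, with indices and moduli at most $n^{C}$, and that $\| G(\Lambda v) - G(f_{0}) \| \leq C (N/n)^{1/2}$. Then, for some $m \leq C N (\log n)^{2}$, the set $E_{n}$ of those $u$ for which there is $\tilde{f} \in \Sigma_{m}$ with
\[
\| \Lambda u - \tilde{f} \|_{2} \leq C N^{-b} \qquad \text{and} \qquad \| G(\tilde{f}) - G(f_{0}) \| \leq C (N/n)^{1/2} (\log n)^{3/2}
\]
satisfies $\E_{0} \mu^{Y}(E_{n}) \geq 1 - C e^{-N}$ for large $n$.
\end{proposition}

\begin{proof}
Note that $N^{- b \theta} \leq (N/n)^{1/2}$. By Lemma \ref{lem:mass} and (A0), the hypothesis of Lemma \ref{lem:testing} holds with $n \delta^{2} = C N \log n$. Apply Lemma \ref{lem:sieve}(a) with $\lceil 3 n \delta^{2} \rceil$ in place of $N$. This gives a set $E$, with $\mu_{0}(E^{c}) \leq e^{-3 n \delta^{2}}$, on which $\Lambda u$ is within $C N^{-b}$ of $\Sigma_{m}$. By Lemma \ref{lem:sieve}(b) and (A0), $G(\Lambda E)$ is covered by $e^{C m \log n}$ balls of radius $C N^{- b \theta}$. So Lemma \ref{lem:testing}(a) applies to $E^{c}$, and Lemma \ref{lem:testing}(b) applies to $E$ with $n \bar{\delta}^{2} = C N (\log n)^{3}$. Finally, (A0) transfers the bound from $G(\Lambda u)$ to $G(\tilde{f})$.
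\end{proof}

\begin{theorem}[Consistency under conditional stability]
\label{thm:general}
Assume \textup{(A0)} and \textup{(A1)}, and let $u_{0} \in \mathcal{B}(s, 2, B)$. Put $\omega = \min(b, s/d)$. If
\[
0 < \gamma < \frac{\omega \theta^{2} - A/d}{1 + 2 \omega \theta} ,
\]
then $\E_{0} \mu^{Y} \bigl( \| \Lambda u - f_{0} \|_{2} > n^{- \gamma} \bigr) \to 0$ as $n \to \infty$.
\end{theorem}

\begin{proof}
Take $N = \lceil n^{1/(1 + 2 \omega \theta)} \rceil$ and $v = \pi_{J} u_{0}$, where $J$ is the largest level with $\dim V_{J} \leq N$. Then $\| G(\Lambda v) - G(f_{0}) \| \leq C N^{- \omega \theta} \leq C (N/n)^{1/2}$, so Proposition \ref{prop:posterior} applies. On $E_{n}$, Lemma \ref{lem:sieve}(c) and (A1) give
\[
\| \Lambda u - f_{0} \|_{2} \leq C N^{-b} + C N^{A/d - \omega \theta^{2}} (\log n)^{C} ,
\]
which is less than $n^{- \gamma}$ for large $n$.
\end{proof}

\begin{example}[Darcy flow]
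Let $O \supset \overline{D}$ be a smooth bounded domain. Set $a_{f} = 1 + f$ on $D$ and $a_{f} = \frac{3}{2}$ elsewhere, and let $G(f) = z_{f} \in L^{2}(O)$ solve
\[
- \nabla \cdot (a_{f} \nabla z) = 1 \text{ in } O, \qquad z = 0 \text{ on } \partial O .
\]
Let $f_{0}$ be smooth, with values in $(0,1)$, and equal to $\frac{1}{2}$ near $\partial D$. We verify (A0) and (A1) with exponents that do not depend on $f_{0}$. Since $u_{0} \in \mathcal{B}(r, 2, B)$ for some $B$, Theorem \ref{thm:general} then shows that one wavelet prior, with $r$ and $b$ large enough, is consistent at a polynomial rate for every such truth. All norms in this example are over $O$.

By Meyers (1963), $\nabla z_{f}$ is bounded in $L^{t}$ for some $t > 2$, uniformly over $\FF$. So the energy estimate $\| \nabla(z_{f} - z_{g}) \|_{2} \leq \| (f - g) \nabla z_{g} \|_{2}$ and H\"older's inequality give (A0).

For (A1), write $a_{0}$ and $z_{0}$ for the smooth coefficient and solution at $f_{0}$, and put $h = a_{f} - a_{0}$ and $w = z_{f} - z_{0}$. Then
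\begin{equation}
\label{eq:darcy}
\int h \nabla z_{0} \cdot \nabla \varphi = - \int a_{f} \nabla w \cdot \nabla \varphi \qquad \text{for } \varphi \in H_{0}^{1}(O) .
\end{equation}
If $|f|_{\mathrm{BV}} \leq M$, then $\| h(\cdot + y) - h \|_{2}^{2} \leq C M |y|$, and likewise for the product of $h$ with a fixed smooth function. Let a subscript $\varepsilon$ denote convolution with a smooth even mollifier $\varrho_{\varepsilon}$, for $\varepsilon$ below a small fixed constant. Take $\varphi = w$, replace $h \nabla z_{0}$ by its mollification, and integrate by parts:
\[
\| \nabla w \|_{2}^{2} \leq C (M \varepsilon)^{1/2} \| \nabla w \|_{2} + C \varepsilon^{-1} \| w \|_{2} .
\]
The choice $\varepsilon = c (\| w \|_{2} / M)^{1/2}$ gives $\| \nabla w \|_{2} \leq C (M \| w \|_{2})^{1/4}$.

Next put $e = h / a_{0}$ and $F = z_{0} a_{0} \nabla z_{0}$, and take $\varphi = z_{0} e_{\varepsilon}$. This is the test function of Bonito et al.\ (2017), mollified as in DiPerna and Lions (1989). Because $\nabla \varrho_{\varepsilon}$ is odd, the left side of \eqref{eq:darcy} equals
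\[
\int e \, e_{\varepsilon} a_{0} | \nabla z_{0} |^{2} + \frac{1}{2} \iint e(x) e(y) (F(x) - F(y)) \cdot \nabla \varrho_{\varepsilon}(x - y) \, \rd x \, \rd y .
\]
Replacing $e_{\varepsilon}$ by $e$, and $e(y)$ by $e(x)$, changes this by at most $C (M \varepsilon)^{1/2} \| e \|_{2}$. What remains is
\[
\int e^{2} \bigl( a_{0} | \nabla z_{0} |^{2} - \tfrac{1}{2} (\nabla \cdot F)_{\varepsilon} \bigr) .
\]
Now $\nabla \cdot F = a_{0} | \nabla z_{0} |^{2} - z_{0}$ and $z_{0} \geq c$ on $D$, so this is at least $c \| e \|_{2}^{2}$ for small $\varepsilon$. The right side of \eqref{eq:darcy} is at most $C \varepsilon^{-1} \| \nabla w \|_{2} \| e \|_{2}$. With $\varepsilon = c (\| \nabla w \|_{2}^{2} / M)^{1/3}$ we obtain
\[
\| h \|_{2} \leq C (M \| \nabla w \|_{2})^{1/3} \leq C M^{5/12} \| w \|_{2}^{1/12} .
\]
As $G$ is bounded, (A0) and (A1) both hold with the smaller of the two H\"older exponents.
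\end{example}

Under (A2) the rate is optimal up to logarithms, and the truth may be discontinuous.

\begin{theorem}[Adaptive minimax contraction]
\label{thm:minimax}
Assume \textup{(A2)} with $\kappa \leq r$, and let $p = 2d / (d + 2 \kappa)$. Let $1 \leq q \leq 2$, $B > 0$, and
\[
\max \bigl( 0, \, d(1/q - 1/p) \bigr) < s \leq b d - \kappa .
\]
Put $\varepsilon_{n} = n^{- s / (2s + 2 \kappa + d)} (\log n)^{3/2 + 2 \kappa / d}$. Then there are constants $c$ and $C$ such that, for large $n$,
\[
\sup_{u_{0} \in \mathcal{B}(s, q, B)} \E_{0} \mu^{Y} \bigl( \| \Lambda u - f_{0} \|_{p} > C \varepsilon_{n} \bigr) \leq C e^{- n^{c}} .
\]
If $\kappa \leq d/2$, then the posterior mean $\bar{f}$ of $\Lambda u$ satisfies $\E_{0} \| \bar{f} - f_{0} \|_{p} \leq C \varepsilon_{n}$, uniformly over the class.
\end{theorem}

\begin{proof}
Let $J$ be the least integer with $2^{J} \geq n^{1/(2s + 2 \kappa + d)}$, and take $v_{0}$ from Proposition \ref{prop:direct}. It has at most $N = C 2^{Jd}$ non-zero coefficients, which are bounded and have indices at most $n^{C}$. Moreover,
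\[
\| \Lambda v_{0} - f_{0} \|_{- \kappa} \leq C 2^{- J (s + \kappa)} \leq C (N/n)^{1/2} .
\]
Since $s + \kappa \leq b d$, we have $N \geq n^{1/(1 + 2b)}$. So Proposition \ref{prop:posterior} applies with $\theta = 1$. On $E_{n}$, (A2) gives $\| \tilde{f} - \Lambda v_{0} \|_{- \kappa} \leq C (N/n)^{1/2} (\log n)^{3/2}$. By Proposition \ref{prop:inverse},
\[
\| \tilde{f} - \Lambda v_{0} \|_{p} \leq C \bigl( N (\log n)^{2} \bigr)^{\kappa / d} (N/n)^{1/2} (\log n)^{3/2} \leq C \varepsilon_{n} .
\]
Both $\| \Lambda u - \tilde{f} \|_{p} \leq C N^{-b}$ and $\| \Lambda v_{0} - f_{0} \|_{p} \leq C 2^{- J s}$ are at most $C \varepsilon_{n}$, and the quasi-triangle inequality completes the first claim. If $\kappa \leq d/2$ then $p \geq 1$, and the second claim follows from Jensen's inequality and the boundedness of $\Lambda$.
\end{proof}

\begin{remark}[Optimality]
The power of $n$ cannot be improved by any estimator. Choose a non-zero function $\zeta$ on $D$ that is orthogonal to $\PP$ and constant on the dyadic cubes of some fixed level, and let $\zeta_{Q}$ be its rescaling to $Q$. With $J$ as above, consider
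\[
f_{\iota} = \Lambda(0) + c 2^{- J s} \sum_{Q \text{ of level } J} \iota_{Q} \zeta_{Q}, \qquad \iota_{Q} \in \{ 0, 1 \} .
\]
For small $c$, every $\Lambda^{-1} f_{\iota}$ lies in $\mathcal{B}(s, q, B)$, and also in a fixed ball of $\mathrm{BV}$ if $s = 1$. By \eqref{eq:BH} and (A2), changing one $\iota_{Q}$ moves $G(f_{\iota})$ by at most $C c n^{-1/2}$. Assouad's lemma (Tsybakov, 2009), applied to the additive loss $\| \cdot \|_{p}^{p}$, gives a minimax lower bound of order $2^{- J s}$ in $L^{p}$.
\end{remark}

\begin{example}
In Example \ref{eg:xray}, $p = \frac{4}{3}$. Take Haar wavelets, Cauchy coefficients, $b = \frac{3}{4}$, and $s = q = 1$. Theorem \ref{thm:minimax} gives the rate $n^{-1/5} (\log n)^{2}$ announced in the introduction. For linear forward maps, the exponent $1/5$ is attained by the frequentist estimators of del \'Alamo and Munk (2020).

In Example \ref{eg:schroedinger}, take $r \geq 2$ and $b \geq 3/d$. Potentials of bounded variation are then recovered at the rate $n^{-1/(6 + d)}$, up to logarithms, in $L^{2/3}$ when $d = 2$ and in $L^{6/7}$ when $d = 3$. The prior does not involve $s$, $q$, $B$, or $n$.
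\end{example}

\section{Inconsistency of Bayesian inverse problems with stable trigonometric priors}
\label{sec:inconsistency}

Now keep the coefficients, the link, and the forward map, and change only the basis. Throughout this section $\mu_{0}$ is the trigonometric prior, with any $\alpha \in (0, 2)$ and any $\rho > 1 / \alpha$.

\begin{theorem}[Inconsistency at every smooth truth]
\label{thm:inconsistent}
Assume \textup{(A2)} for some $\kappa > 0$. Let $f_{0}$ be the restriction to $D$ of a $C^{\infty}$, $\mathbb{Z}^{d}$-periodic function with values in $(0,1)$. Then, for all $R, \eta > 0$, as $n \to \infty$,
\begin{gather}
\label{eq:saturation}
\E_{0} \mu^{Y} \bigl( | \{ x \in D : |u(x)| \leq R \} | \geq \eta \bigr) \to 0 , \\
\label{eq:error}
\E_{0} \mu^{Y} \Bigl( \Bigl| \| \Lambda u - f_{0} \|_{2}^{2} - \int_{D} f_{0} (1 - f_{0}) \Bigr| > \eta \Bigr) \to 0 .
\end{gather}
In particular, the posterior mass of a sufficiently small $L^{2}$ ball about the truth tends to zero.
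\end{theorem}

The proof compares the prior cost of fitting the data in two ways. The first is a halftone image, made of stripes whose local width encodes $f_{0}$.

\begin{lemma}[Halftone images are cheap]
\label{lem:cheap}
For every $\varepsilon > 0$ and all sufficiently small $\delta > 0$,
\[
\mu_{0} \bigl( \| \Lambda u - f_{0} \|_{- \kappa} \leq \delta \bigr) \geq \exp(- \delta^{- \varepsilon}) .
\]
\end{lemma}

\begin{proof}
Let $g = - \cos(\pi f_{0})$. This function is smooth and periodic, and its values lie in a compact subset of $(-1, 1)$. For each $x$,
\begin{equation}
\label{eq:duty}
| \{ y \in (0,1) : \cos(2 \pi y) + g(x) > 0 \} | = f_{0}(x) .
\end{equation}
For small $t > 0$, put $\ell = \lceil 1/t \rceil$, $S(x) = \cos(2 \pi \ell x_{1}) + g(x)$, and $H = \mathbf{1}[S > 0]$. Divide $D$ into cubes of side $1 / \ell$. On each of them $g$ and $f_{0}$ vary by $O(t)$, while the cosine runs through one period. Hence $| \{ |S| \leq 2t \} | \leq C t$, and by \eqref{eq:duty} the average of $H - f_{0}$ on each cube is $O(t)$. Subtract these averages and use \eqref{eq:BH} with $r = 1$, $\sigma = 2$, and $\min(\kappa, 1)$ in place of $\kappa$. This gives
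\[
\| H - f_{0} \|_{- \kappa} \leq C t^{\min(\kappa, 1)} .
\]

Fix $\varepsilon' \in (0, 1)$. As $g$ is smooth, it has a Fourier partial sum $\tilde{g}$, with at most $t^{- \varepsilon'}$ terms, such that $\| g - \tilde{g} \|_{2} \leq t^{2}$ for small $t$. Apply Lemma \ref{lem:mass} to $v = t^{-2} (\cos(2 \pi \ell x_{1}) + \tilde{g})$, with $T = t^{-C}$. With probability at least $\exp(- C t^{- \varepsilon'} \log(1/t))$ we have $\| u - v \|_{2} \leq C$, and then
\[
t^{2} u = S + e, \qquad \| e \|_{2} \leq C t^{2} .
\]
The set $\{ |S| \leq 2t \} \cup \{ |e| > t \}$ has volume at most $C t$. Outside it, $u$ has the sign of $S$ and $|u| \geq 1/t$, so that $| \Lambda u - H | \leq C t$. Thus $\| \Lambda u - H \|_{2} \leq C t^{1/2}$, and
\[
\| \Lambda u - f_{0} \|_{- \kappa} \leq C t^{\min(\kappa, 1/2)} .
\]
Since $\varepsilon'$ is arbitrary, the lemma follows.
\end{proof}

The second way is any image that is unsaturated on a set of fixed volume. On that set the data constrain the small coefficients, and this has a polynomial cost.

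\begin{lemma}[Unsaturated images are expensive]
\label{lem:expensive}
Let $\mathcal{T} = \{ u : | \{ |u| \leq R \} | \geq \eta \}$ and $a = 1 / (1 + \kappa / d + 2 \rho)$. For all sufficiently small $\delta > 0$,
\[
\mu_{0} \bigl( u \in \mathcal{T}, \ \| \Lambda u - f_{0} \|_{- \kappa} \leq \delta \bigr) \leq \exp(- c \delta^{-a}) .
\]
\end{lemma}

\begin{proof}
Let $K = \lfloor c_{1} \delta^{-a} \rfloor$, with $c_{1}$ small, and let $I$ be the set of $k \in (K, 2K]$ with $| \xi_{k} | \leq 1$. By Hoeffding's inequality, $|I| \geq c K$ outside an event of probability $e^{- c K}$. Condition on such a set $I$ and on $(\xi_{k})_{k \notin I}$. The variables $K^{\rho} u_{k}$, $k \in I$, are then independent, lie in $[-1, 1]$, and have densities bounded by $C$.

Suppose that some choice $(u_{k}^{*})_{k \in I}$ of these variables produces a function $u^{*}$ in the event of the lemma; otherwise the conditional probability is zero. Fix this choice, and let $D_{*} = \{ |u^{*}| \leq R \}$, so that $|D_{*}| \geq \eta$. For any other $u$ in the event, with the same conditioning, write
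\[
w = u - u^{*} = K^{- \rho} \sum_{k \in I} \zeta_{k} \psi_{k}, \qquad | \zeta_{k} | \leq 2 .
\]
This is a trigonometric polynomial of degree at most $C K^{1/d}$, with $\| w \|_{\infty} \leq C K$ and $\| w \|_{2} \leq C$. Multiplying its periodic extension by a fixed smooth cutoff gives an extension whose $H^{\kappa}(\R^{d})$ norm is at most $C K^{\kappa / d}$. Now use \eqref{eq:monotone} on $D_{*}$ and the monotonicity of $\Lambda$ elsewhere:
\[
\frac{c}{K} \int_{D_{*}} w^{2} \leq \int_{D} (\Lambda u - \Lambda u^{*}) w \leq C \delta K^{\kappa / d} .
\]
For small $c_{1}$, this implies $\int_{D_{*}} w^{2} \leq K^{-2 \rho}$. Equivalently, $\zeta^{\top} \Gamma \zeta \leq 1$, where $\Gamma_{kl} = \int_{D_{*}} \psi_{k} \psi_{l}$ for $k, l \in I$.

The eigenvalues of $\Gamma$ lie in $[0,1]$. Since $| \{ | \psi_{k} | \leq t \} | \leq C t$ uniformly in $k$, each diagonal entry is at least $c \eta^{3}$, so $\operatorname{tr} \Gamma \geq c K$. Concavity gives $\log(1 + K x) \geq x \log(1 + K)$ on $[0,1]$, and hence $\det(\mathrm{Id} + K \Gamma) \geq (1 + K)^{c K}$. On the event, $| \zeta |^{2} + K \zeta^{\top} \Gamma \zeta \leq 5 K$. Its conditional probability is therefore at most
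\[
C^{K} e^{5K} \int_{\R^{I}} e^{- | \zeta |^{2} - K \zeta^{\top} \Gamma \zeta} \, \rd \zeta \leq C^{K} \det(\mathrm{Id} + K \Gamma)^{-1/2} \leq C^{K} (1 + K)^{- c K} .
\]
This is less than $e^{-K}$ for large $K$, uniformly in the conditioning.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inconsistent}]
Replace $f \in \FF$ by its averages on cubes of side $1 / \ell$, rounded to multiples of $1 / \ell$. By \eqref{eq:BH} and (A2), this covers $G(\FF)$ by $(\ell + 1)^{\ell^{d}}$ balls of radius $C \ell^{- \min(\kappa, 1)}$. Thus, for a small enough $a_{1} \in (0, \frac{1}{3})$ and large $n$, $G(\FF)$ is covered by $e^{n \bar{\delta}^{2}}$ balls of radius $\bar{\delta} = n^{- a_{1}}$.

Choose $0 < \varepsilon < a a_{1}$ and put $\delta = n^{-1/(2 + \varepsilon)}$. Then $\delta \leq \bar{\delta}$ and $n \delta^{2} = \delta^{- \varepsilon} \leq n^{\varepsilon}$. By Lemma \ref{lem:cheap}, used with $\varepsilon / 2$, and (A2), the hypothesis of Lemma \ref{lem:testing} holds for large $n$. Part (b) of that lemma and (A2) give
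\begin{equation}
\label{eq:weak}
\E_{0} \mu^{Y} \bigl( \| \Lambda u - f_{0} \|_{- \kappa} > C \bar{\delta} \bigr) \to 0 .
\end{equation}
By Lemma \ref{lem:expensive}, the set $\mathcal{T} \cap \{ \| \Lambda u - f_{0} \|_{- \kappa} \leq C \bar{\delta} \}$ has prior mass at most $\exp(- c n^{a a_{1}})$. This is less than $e^{-3 n \delta^{2}}$ for large $n$, so Lemma \ref{lem:testing}(a) and \eqref{eq:weak} prove \eqref{eq:saturation}.

Finally, with $f = \Lambda u$,
\[
\| f - f_{0} \|_{2}^{2} = \int_{D} f_{0} (1 - f_{0}) + \int_{D} (f - f_{0})(1 - 2 f_{0}) - \int_{D} f (1 - f) .
\]
In posterior probability, the second integral tends to zero by \eqref{eq:weak}, and the third tends to zero by \eqref{eq:saturation}. This proves \eqref{eq:error}.
\end{proof}

\begin{remark}
The failure is hard to detect. By \eqref{eq:weak}, posterior draws reproduce the noise-free data at a polynomial rate. By Doob's theorem, the posterior is consistent for $\mu_{0}$-almost every truth, so tests on functions drawn from the prior will not reveal it. Nor is it removed by a fine discretisation. All the lower bounds on prior mass, and Lemma \ref{lem:expensive}, need only the coefficients with index at most a fixed power of $n$ to be present. Theorems \ref{thm:general}, \ref{thm:minimax}, and \ref{thm:inconsistent} therefore remain true if \eqref{eq:prior} is truncated after $K_{n} \geq n^{C}$ terms, with $C$ large enough.
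\end{remark}

\begin{remark}
Some questions remain open. Since $\Lambda$ is bounded, Theorem \ref{thm:minimax} gives the rate $\varepsilon_{n}^{p/2}$ in $L^{2}$, but no optimality is claimed for that loss, or for the rate in Darcy flow. The positive results use piecewise polynomial wavelets, and an extension to wavelets with overlapping supports would need a new proof of Proposition \ref{prop:inverse}. Theorem \ref{thm:inconsistent} uses the saturation of the link, and says nothing about the exponential link.
\end{remark}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{2pt}

S.~Agapiou and I.~Castillo. Heavy-tailed Bayesian nonparametric adaptation. \emph{Ann.\ Statist.} 52, 2024.

S.~Agapiou, I.~Castillo, and P.~Egels. Leveraging tails for adaptation. arXiv:2606.20480, 2026.

S.~Agapiou and S.~Wang. Laplace priors and spatial inhomogeneity in Bayesian inverse problems. \emph{Bernoulli} 30, 2024.

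B.~K.~Alpert. A class of bases in $L^{2}$ for the sparse representation of integral operators. \emph{SIAM J.\ Math.\ Anal.} 24, 1993.

A.~Barron, M.~J.~Schervish, and L.~Wasserman. The consistency of posterior distributions in nonparametric problems. \emph{Ann.\ Statist.} 27, 1999.

A.~R.~Barron and C.-H.~Sheu. Approximation of density functions by sequences of exponential families. \emph{Ann.\ Statist.} 19, 1991.

M.~Sh.~Birman and M.~Z.~Solomyak. Piecewise-polynomial approximations of functions of the classes $W_{p}^{\alpha}$. \emph{Mat.\ Sb.} 73, 1967.

A.~Bonito, A.~Cohen, R.~DeVore, G.~Petrova, and G.~Welper. Diffusion coefficients estimation for elliptic partial differential equations. \emph{SIAM J.\ Math.\ Anal.} 49, 2017.

I.~Castillo. Lower bounds for posterior rates with Gaussian process priors. \emph{Electron.\ J.\ Stat.} 2, 2008.

M.~del \'Alamo and A.~Munk. Total variation multiscale estimators for linear inverse problems. \emph{Inf.\ Inference} 9, 2020.

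R.~A.~DeVore. Nonlinear approximation. \emph{Acta Numer.} 7, 1998.

P.~Diaconis and D.~Freedman. On the consistency of Bayes estimates. \emph{Ann.\ Statist.} 14, 1986.

R.~J.~DiPerna and P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent.\ Math.} 98, 1989.

T.~Dupont and R.~Scott. Polynomial approximation of functions in Sobolev spaces. \emph{Math.\ Comp.} 34, 1980.

S.~Ghosal and A.~van der Vaart. Convergence rates of posterior distributions for noniid observations. \emph{Ann.\ Statist.} 35, 2007.

M.~Giordano and R.~Nickl. Consistency of Bayesian inference with Gaussian process priors in an elliptic inverse problem. \emph{Inverse Problems} 36, 2020.

B.~Hosseini. Well-posed Bayesian inverse problems with infinitely divisible and heavy-tailed prior measures. \emph{SIAM/ASA J.\ Uncertain.\ Quantif.} 5, 2017.

B.~Knapik and J.-B.~Salomond. A general approach to posterior contraction in nonparametric inverse problems. \emph{Bernoulli} 24, 2018.

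M.~Markkanen, L.~Roininen, J.~M.~J.~Huttunen, and S.~Lasanen. Cauchy difference priors for edge-preserving Bayesian inversion. \emph{J.\ Inverse Ill-Posed Probl.} 27, 2019.

N.~G.~Meyers. An $L^{p}$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann.\ Scuola Norm.\ Sup.\ Pisa} 17, 1963.

F.~Monard, R.~Nickl, and G.~P.~Paternain. Consistent inversion of noisy non-Abelian X-ray transforms. \emph{Comm.\ Pure Appl.\ Math.} 74, 2021.

F.~Natterer. \emph{The Mathematics of Computerized Tomography}. Teubner and Wiley, 1986.

R.~Nickl. \emph{Bayesian Non-linear Statistical Inverse Problems}. EMS Press, 2023.

J.~P.~Nolan. \emph{Univariate Stable Distributions}. Springer, 2020.

B.~Sprungk. On the local Lipschitz stability of Bayesian inverse problems. \emph{Inverse Problems} 36, 2020.

A.~M.~Stuart. Inverse problems: a Bayesian perspective. \emph{Acta Numer.} 19, 2010.

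T.~J.~Sullivan. Well-posed Bayesian inverse problems and heavy-tailed stable quasi-Banach space priors. \emph{Inverse Probl.\ Imaging} 11, 2017.

J.~Suuronen, N.~K.~Chada, and L.~Roininen. Cauchy Markov random field priors for Bayesian inversion. \emph{Stat.\ Comput.} 32, 2022.

A.~B.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

A.~W.~van der Vaart and J.~A.~Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

R.~Verf\"urth. A posteriori error estimation and adaptive mesh-refinement techniques. \emph{J.\ Comput.\ Appl.\ Math.} 50, 1994.

\endgroup

\end{document}
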